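# Strongly reversible closed geodesics with arbitrary skinning measures: counting, equidistribution and loss of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin count strongly reversible closed geodesics in negatively curved orbifolds, and study their distribution, assuming that the skinning measures of the involutions are finite. We remove this assumption. We obtain a general counting formula and a necessary and sufficient condition for equidistribution. For geometrically finite groups in rank one symmetric spaces we find the exact asymptotics in all cases. There are five regimes, and the proportion of mass that does not escape is $1$, $1/2$, $1/3$ or $0$.

## 1. Introduction

### Setting

Let $X$ be a complete simply connected Riemannian manifold with pinched curvature at most $-1$, and let $\overline X=X\cup\partial X$. Let $\Gamma$ be a nonelementary discrete group of isometries with limit set $\Lambda$, and put $M=\Gamma\backslash X$. Subscripts on $\Gamma$ denote stabilisers, the action on involutions being conjugation.

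Let $P$ be a bounded Hölder function on $T^1X$, invariant under $\Gamma$ and under $v\mapsto -v$, with critical exponent $\delta>0$. The main case is $P=0$. Let $(\mu_x)$ be its Patterson density and $m$ its Gibbs measure on $T^1M$. As in [PP], **we assume that $m$ is finite and mixing**. Put $\bar m=m/\|m\|$.

Let $I,J$ be $\Gamma$-invariant sets of involutions of $\Gamma$, and let $F_\alpha$ be the fixed set of $\alpha$. The skinning measure $\tilde\sigma_\alpha$ is the measure $d\mu_{\pi(v)}(v_+)$ on the unit normal bundle of $F_\alpha$. The sum $\sum_{\alpha\in I}\tilde\sigma_\alpha$ induces a measure $\sigma_I$ on $T^1M$.

Call $(\alpha,\beta)\in I\times J$ a *pair* if $\beta\alpha$ is loxodromic. Equivalently, $F_\alpha$ and $F_\beta$ have a common perpendicular $\rho:[0,\ell]\to X$ with $\ell>0$. The closed geodesic of $\beta\alpha$ runs along $\rho$ and back, and has length $2\ell$ [PP, Lemma 2.3]. Give the $\Gamma$-orbit of the pair the weight $e^{\int_\rho P}/|\Gamma_{\alpha,\beta}|$. Let $\mathcal N(t)$ be the total weight of the orbits with $\ell\le t$. This is the function $\mathcal N_{I,J,P}(2t)$ of [PP].

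An involution acting trivially on $\Lambda$ belongs to no pair and has zero skinning measure. We discard such involutions and assume that $I,J$ remain nonempty. This amounts to $\sigma_I,\sigma_J\neq0$.

### Previous results

Extending work of Sarnak [Sar] and Erlandsson–Souto [ES], and using [PP1, PP2], Parkkonen and Paulin [PP, Theorems 1.1, 5.1, 6.2] state that if $\sigma_I$ and $\sigma_J$ are finite, then
$$\mathcal N(t)\sim\frac{\|\sigma_I\|\,\|\sigma_J\|}{\delta\|m\|}e^{\delta t},\tag{1}$$
and that the geodesics equidistribute towards $\bar m$ if moreover $I=J$.

The finiteness assumption fails for groups as basic as $\mathrm{PGL}_2(\mathbb Z)$ and $\mathrm{PSL}_2(\mathbb Z[i])$. The results I know for infinite skinning measures are the following.

- For lattices, [PP3] counts common perpendiculars issuing from divergent geodesics, with an error term, and finds growth $te^{\delta t}$ or $t^2e^{\delta t}$. This includes Sarnak's ambiguous classes.
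- Das, Gongopadhyay and Mukhopadhyay [DGM] count the reversible conjugacy classes of $\mathrm{PSL}_2(\mathbb Z[i])$ by arithmetic methods.
- For geometrically finite groups in real hyperbolic space, Oh and Shah [OS] prove that a skinning measure is finite exactly when the parabolic corank is less than $\delta$. Their Remark 1.7 indicates the orders of growth in the infinite case for the count from a point to the translates of a hyperplane.

None of these determines the distribution of the closed geodesics.

### New results

Fix a relatively compact open set $W\subset M$ meeting the projection of $\operatorname{supp}m$. Let $N(t)$ be the part of $\mathcal N(t)$ coming from geodesics that meet $W$. Let $\nu_t$ be the weighted sum of their length measures on $T^1M$, normalised to have mass one.

If $\Gamma$ is geometrically finite and $W$ is large, every closed geodesic meets $W$, so $N=\mathcal N$. In general such a restriction is needed, as it is for ordinary closed geodesics [ST]. In §7 we give a geometrically infinite group that satisfies all the hypotheses of (1) and has $\mathcal N(t)=\infty$ for large $t$.

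Let $\tau(v)=\inf\{s\ge0:\pi(g^sv)\in W\}$, where $g^s$ is the geodesic flow. Define the finite quantities
$$S_I(t)=\sigma_I\{\tau\le t\},\qquad Z(t)=(\sigma_I\otimes\sigma_J)\{(v,w):\tau(v)+\tau(w)\le t\}.$$
Recall that $Z$ is *regularly varying of index $a$* if $Z(\lambda t)/Z(t)\to\lambda^a$ for every $\lambda>0$. Convergence of measures on $T^1M$ is weak-star.

**Theorem A.** *The following hold whether or not $\sigma_I,\sigma_J$ are finite.*

1. *There is $C>0$ such that $C^{-1}Z(t-C)\le e^{-\delta t}N(t)\le CZ(t+C)$. If $Z(t+1)\sim Z(t)$, then*
$$N(t)\sim\frac{Z(t)}{\delta\|m\|}e^{\delta t}.$$
2. *Every accumulation point of $\nu_t$ is $\theta\bar m$ for some $\theta\in[0,1]$.*
3. *Let $a\ge0$. Then $\nu_t\to\bar m/(1+a)$ if and only if $Z$ is regularly varying of index $a$. In that case the normalised length measure of a single geodesic, chosen at random according to the weights, converges in law to $\Theta\bar m$. Here $\Theta\in[0,1]$ and $\operatorname{Prob}(\Theta>x)=(1-x)^a$ for $0<x<1$.*
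4. *In particular, $\nu_t\to\bar m$ if and only if $S_I(2t)\sim S_I(t)$ and $S_J(2t)\sim S_J(t)$.*

For finite skinning measures, $Z(t)\to\|\sigma_I\|\|\sigma_J\|$. Theorem A then gives the corrected form of (1), and equidistribution without the condition $I=J$.

Now let $X$ be a rank one symmetric space with maximal curvature $-1$, let $\Gamma$ be geometrically finite, and let $P=0$. Then $m$ is automatically finite and mixing [CI, Bab, Kim]. Take $W$ large. Choose an equivariant family of disjoint closed horoballs $H_p$ at the parabolic points $p$.

We show in Lemma 5 that there is an integer $c_I\ge0$ such that the limits
$$\kappa_I(p)=\lim_{t\to\infty}e^{-c_It}\,\#\{\alpha\in I\cap\Gamma_p:d(y,F_\alpha)\le t\}\qquad(y\in\partial H_p)$$
exist, are finite, and are not all zero if $c_I>0$. We put $c_I=0$ if all the sets $I\cap\Gamma_p$ are finite. Let $\sigma(p)\in(0,\infty)$ be the skinning mass of $H_p$ modulo $\Gamma_p$, and put
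$$\lambda_I=\delta\sum_{p\bmod\Gamma}\kappa_I(p)\sigma(p).$$
By symmetry we may assume $c_I\ge c_J$.

**Theorem B.** *In this setting, with $c=c_I$, one of the following holds.*

1. *If $c<\delta$, then (1) holds and $\nu_t\to\bar m$.*
2. *If $c_J<c=\delta$, then $\mathcal N(t)\sim\dfrac{\lambda_I\|\sigma_J\|}{\delta\|m\|}\,te^{\delta t}$ and $\nu_t\to\frac12\bar m$.*
3. *If $c_J=c=\delta$, then $\mathcal N(t)\sim\dfrac{\lambda_I\lambda_J}{2\delta\|m\|}\,t^2e^{\delta t}$ and $\nu_t\to\frac13\bar m$.*
4. *If $c>\max(\delta,c_J)$, then $\nu_t\to0$ and*
$$\mathcal N(t)\sim e^{ct}\sum_{\substack{(p,\beta)\bmod\Gamma\\ \beta\in J,\ \beta p\ne p}}\frac{\kappa_I(p)\,e^{-c\,d(H_p,F_\beta)}}{|\Gamma_{p,\beta}|}.$$
5. *If $c_J=c>\delta$, then $\nu_t\to0$ and*
$$\mathcal N(t)\sim c\,te^{ct}\sum_{\substack{(p,q)\bmod\Gamma\\ p\ne q}}\frac{\kappa_I(p)\kappa_J(q)\,e^{-c\,d(H_p,H_q)}}{|\Gamma_{p,q}|}.$$

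*All the leading constants are finite and positive.*

For lattices, the counting in cases 2 and 3 is essentially that of [PP3]. For an example of case 5, take the group generated by the reflections of $\mathbb H^2$ in $\operatorname{Re}z=0$, $\operatorname{Re}z=b>1$ and $|z|=1$, with all its involutions. Here $\delta<1=c$, so the growth is $te^t$ and is not governed by $\delta$.

**Corollary C.** *Let $\Gamma$ be a lattice in the isometry group of a rank one symmetric space, and let $I=J\neq\emptyset$ consist of all its involutions. The number of conjugacy classes of primitive strongly reversible loxodromic elements of length at most $2t$, each counted once, is asymptotic to $\frac12\mathcal N(t)$.*

*Their closed geodesics equidistribute towards the Liouville probability measure, unless $X$ is real hyperbolic and some $F_\alpha$ is a line ending at a parabolic point. In that case the limit is exactly one third of this measure.*

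Thus two thirds of the mass escapes for $\mathrm{PGL}_2(\mathbb Z)$ and for $\mathrm{PSL}_2(\mathbb Z[i])$. We do not treat error terms or trees.

The idea of the proof is to cut each perpendicular at smoothed versions of its first and last visits to a compact set. The two ends produce $Z$, and the middle equidistributes. Decompositions into excursions are used for ordinary closed geodesics in [ST]. The cusp decomposition in §5 follows an idea of [PP3].

## 2. Tools

Fix $o\in X$ with trivial stabiliser. Write $\mu=\mu_o$, $|\gamma|=d(o,\gamma o)$ and $r_\alpha=d(o,F_\alpha)$.

Let $Q$ be a bounded Hölder function on $T^1X$, invariant under $\Gamma$ and $v\mapsto-v$. Let $D_Q(x,y)$ be its integral along $[x,y]$, and put
$$B_Q(z;x,y)=D_Q(x,z)-D_Q(y,z).$$
We use four standard facts.

**(F1)** [PPS, Chapter 3] The function $B_Q$ extends continuously to $\overline X\times X\times X$. In particular it is bounded when $x,y$ stay in a compact set. Moreover $\operatorname{supp}\mu=\Lambda$ and $d\mu_x/d\mu_y(\xi)=e^{B_{P-\delta}(\xi;x,y)}$.

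**(F2)** [PPS, Lemma 3.10] For a large fixed $R_1$, the shadow from $o$ of $B(\gamma o,R_1)$ has $\mu$-measure comparable to $e^{D_P(o,\gamma o)-\delta|\gamma|}$.

**(F3)** [Rob, Theorem 4.1.1; PPS, Theorem 9.1] On $\overline X^2$, as $u\to\infty$,
$$\delta\|m\|e^{-\delta u}\sum_{|\gamma|\le u}e^{D_P(o,\gamma o)}\operatorname{Dirac}_{(\gamma o,\gamma^{-1}o)}\longrightarrow\mu\otimes\mu.$$

**(F4)** For $\mu$-almost every $\xi$, every ray ending at $\xi$ equidistributes in $T^1M$ towards $\bar m$. This follows from Birkhoff's theorem and the product structure of $m$. We call such $\xi$ *generic*.

We also use the following consequence of thin triangles. If the points nearest to $o$ in a sequence of closed convex sets tend to $\zeta\in\partial X$, then the sets converge uniformly to $\zeta$ in $\overline X$.

Compactify $I$ to $\widehat I=I\sqcup\partial X$, with $\alpha_n\to\zeta$ if $\alpha_no\to\zeta$. The point of $F_\alpha$ nearest to $x$ is the midpoint of $[x,\alpha x]$. Hence $\alpha_n\to\zeta$ implies $F_{\alpha_n}\to\zeta$.

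Let $D_Q(F_\alpha,x)=\frac12D_Q(\alpha x,x)$ be the integral along the shortest segment from $F_\alpha$ to $x$. Then
$$b_Q(\alpha,x):=D_Q(F_\alpha,x)-D_Q(F_\alpha,o)=\tfrac12\big(B_Q(\alpha x;x,o)+B_Q(\alpha o;x,o)\big).$$
By (F1), $b_Q$ extends continuously to $\widehat I\times X$.

For $A\in\widehat I$, let $\partial A=\partial_\infty F_\alpha$ if $A=\alpha$, and $\partial A=\{\zeta\}$ if $A=\zeta$. For $z\in\overline X\setminus\partial A$, let $c(A,z)$ be the geodesic to $z$ that starts perpendicularly from $F_\alpha$, or from $\zeta$, respectively.

**Lemma 1.** *Let $A_n\to A$ and $z_n\to\xi\in\partial X$. If $\xi\notin\partial A$, then $c(A_n,z_n)\to c(A,\xi)$. If $\xi\in\partial A$, those $c(A_n,z_n)$ that are defined leave every compact set.*

*Proof.* If $A=\zeta$, the two endpoints tend to $\zeta$ and $\xi$. If $A=\alpha$, then eventually $A_n=\alpha$, and $c(\alpha,z_n)$ is half of $[\alpha z_n,z_n]$. The endpoints of this geodesic tend to $\alpha\xi$ and $\xi$, which coincide exactly when $\xi\in\partial A$. ∎

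## 3. Counting

### First and last visits

Let $R$ be large. Choose a Lipschitz function $\chi:X\to[0,1]$ supported in $B(o,R)$ and equal to $1$ on $B(o,R-1)$. Put $V=\sum_\gamma\chi\circ\gamma^{-1}$. By discreteness, $V$ is bounded and Lipschitz. We take $R$ so large that $V\ge1$ over the closed $1$-neighbourhood of $W$. Constants may depend on $R$.

Put $a_\alpha=e^{D_{P-V}(F_\alpha,o)}$. For $\xi\notin\partial A$, define
$$f(A,\xi)=\int_{c(A,\xi)}\chi(x)\,e^{b_{P-V}(A,x)+B_P(\xi;x,o)}\,dx,\qquad \Delta(A,\xi)=b_1(A,x)+B_1(\xi;x,o).$$
The second expression does not depend on the point $x\in c(A,\xi)$. Set $f=\Delta=0$ when $\xi\in\partial A$. Finally put
$$G(A)=\int f(A,\xi)e^{-\delta\Delta(A,\xi)}\,d\mu(\xi),\qquad w_\alpha=a_\alpha e^{-\delta r_\alpha}G(\alpha).$$

By Lemma 1, $fe^{-\delta\Delta}$ is continuous on $\widehat I\times\partial X$. Hence it is bounded and $G$ is continuous.

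For each $A$ there is $\xi\in\Lambda\setminus\partial A$, and for $A'$ near $A$ the geodesics $c(A',\xi)$ meet a fixed bounded set. By compactness of $\widehat I$, we have $G>0$ everywhere once $R$ is large enough. Fix such an $R$, for both $I$ and $J$. Then $G$ is bounded above and away from zero.

For a perpendicular $\rho$, put $v=\int_\rho V$ and
$$\omega(\rho)=\iint_{0\le s\le s'\le\ell}V(\rho(s))V(\rho(s'))\,e^{-\int_0^sV\circ\rho-\int_{s'}^\ell V\circ\rho}\,ds\,ds'=1-(1+v)e^{-v}.\tag{2}$$
On perpendiculars meeting $W$, the function $\omega$ is bounded away from zero. Indeed $v\ge1$ when $\ell\ge1$, and only finitely many orbits of such perpendiculars have $\ell<1$.

For $(\alpha,\gamma,\beta)\in I\times\Gamma\times J$, let $\rho$ be the perpendicular from $F_\alpha$ to $\gamma F_\beta$. If it exists and meets $W$ modulo $\Gamma$, put
$$q(\alpha,\gamma,\beta)=\frac1{\omega(\rho)}\iint_{0\le s\le s'\le\ell}\chi(\rho(s))\chi(\gamma^{-1}\rho(s'))\,e^{\int_\rho P-\int_0^sV\circ\rho-\int_{s'}^\ell V\circ\rho}\,ds\,ds'.\tag{3}$$
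Otherwise put $q=0$.

Multiply the weight of each pair by $\omega/\omega$, and expand the two factors $V$ in (2) as sums over $\Gamma$. This gives a sum over orbits of quadruples consisting of a pair and two elements of $\Gamma$. The action on quadruples is free, and each orbit has a unique representative $(\alpha,\gamma\beta\gamma^{-1},1,\gamma)$. So the weights $q$ of the triples lying over an orbit of pairs add up to the weight of that orbit. In particular,
$$N(t)=\sum_{\ell\le t}q(\alpha,\gamma,\beta).$$

With $x=\rho(s)$ and $y=\gamma^{-1}\rho(s')$, the exponential in (3) equals
$$a_\alpha a_\beta e^{D_P(o,\gamma o)}\exp\big(b_{P-V}(\alpha,x)+B_P(\gamma y;x,o)+b_{P-V}(\beta,y)+B_P(\gamma^{-1}o;y,o)\big).\tag{4}$$
The same decomposition applies to lengths. Since $x,y\in B(o,R)$, whenever $q>0$ we have
$$q\le Ca_\alpha a_\beta e^{D_P(o,\gamma o)},\qquad \big|\ell-r_\alpha-r_\beta-|\gamma|\big|\le4R.\tag{5}$$

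Put $n(t)=\delta\|m\|e^{-\delta t}N(t)$. Then
$$n(t)=\sum_{\alpha,\beta}w_\alpha w_\beta\,E_{\alpha\beta}(t-r_\alpha-r_\beta),\tag{6}$$
where
$$E_{\alpha\beta}(u)=\frac{\delta\|m\|e^{-\delta u}}{a_\alpha a_\beta G(\alpha)G(\beta)}\sum_{\gamma:\ \ell\le u+r_\alpha+r_\beta}q(\alpha,\gamma,\beta).$$

**Proposition 2.** *The functions $E_{\alpha\beta}$ are uniformly bounded and vanish for $u<-4R$. As $u\to\infty$ they tend to $1$, uniformly in $(\alpha,\beta)\in I\times J$.*

*Proof.* The first sentence follows from (5) and (F3). By compactness it suffices to prove that $E_{\alpha_j\beta_j}(u_j)\to1$ when $\alpha_j\to A$, $\beta_j\to A'$ and $u_j\to\infty$.

Suppose that $\gamma_jo\to\xi$ and $\gamma_j^{-1}o\to\eta$, where $\xi,\eta\in\partial X$ and $\xi$ is generic. Let $\rho_j,\ell_j,q_j$ correspond to $(\alpha_j,\gamma_j,\beta_j)$. We claim that
$$\frac{q_j}{a_{\alpha_j}a_{\beta_j}e^{D_P(o,\gamma_jo)}}\to f(A,\xi)f(A',\eta),\tag{7}$$
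and that, when this limit is positive,
$$\ell_j-r_{\alpha_j}-r_{\beta_j}-|\gamma_j|\to\Delta(A,\xi)+\Delta(A',\eta).\tag{8}$$

First suppose $\xi\in\partial A$. If $q_j>0$, then $c(\alpha_j,z_j)$ meets $B(o,R)$ for some $z_j\in B(\gamma_jo,R)$. Lemma 1 excludes this for large $j$, so (7) holds. The case $\eta\in\partial A'$ is symmetric.

Now suppose $\xi\notin\partial A$ and $\eta\notin\partial A'$. By Lemma 1, $c(\beta_j,\gamma_j^{-1}o)$ passes within bounded distance of $o$. So the shortest segment from $o$ to $\gamma_jF_{\beta_j}$ passes within bounded distance of $\gamma_jo$, and $\gamma_jF_{\beta_j}\to\xi$. Thus $\rho_j$ exists for large $j$ and converges to $c(A,\xi)$. Symmetrically, the reverse of $\gamma_j^{-1}\rho_j$ converges to $c(A',\eta)$.

Since $\xi$ is the forward endpoint of the limit, the visits of $\rho_j$ to $B(o,R)$ eventually precede its visits to $B(\gamma_jo,R)$. So the constraint $s\le s'$ in (3) becomes vacuous. Since $\xi$ is generic, $\rho_j$ eventually meets $W$, and $\omega(\rho_j)\to1$. Now (7) and (8) follow from (4), its analogue for lengths, and the continuity of $b_Q$ and $B_Q$.

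By (F3), the finite measures
$$\delta\|m\|e^{-\delta u_j}\sum_{|\gamma|\le u_j+4R}e^{D_P(o,\gamma o)}\operatorname{Dirac}_{(\gamma o,\gamma^{-1}o,|\gamma|-u_j)}$$
converge narrowly to $\mu\otimes\mu\otimes\delta e^{\delta z}dz$ on $\overline X^2\times(-\infty,4R]$. The number $G(\alpha_j)G(\beta_j)E_{\alpha_j\beta_j}(u_j)$ is the integral, against this measure, of the left side of (7) times $\mathbf 1[\ell\le u_j+r_{\alpha_j}+r_{\beta_j}]$.

These integrands are uniformly bounded. For almost every $(\xi,\eta,z)$, along any sequence of atoms tending to that point, they converge to
$$f(A,\xi)f(A',\eta)\,\mathbf 1[z+\Delta(A,\xi)+\Delta(A',\eta)\le0].$$
By Skorokhod's representation theorem and dominated convergence, the integrals converge to the integral of this function. That integral is $G(A)G(A')$. ∎

### Comparison with the skinning measures

Put
$$S_I^*(t)=\sum_{\alpha\in I,\ r_\alpha\le t}w_\alpha,\qquad Z^*(t)=\sum_{r_\alpha+r_\beta\le t}w_\alpha w_\beta.$$
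By (6) and Proposition 2, for every $\varepsilon>0$ and all large enough $L$,
$$(1-\varepsilon)Z^*(t-L)\le n(t)\le(1+\varepsilon)Z^*(t-L)+C\big(Z^*(t+4R)-Z^*(t-L)\big).\tag{9}$$
Here $C$ does not depend on $\varepsilon$, $L$ or $t$.

**Lemma 3.** *For every $\varepsilon>0$ there is $L$ such that, for all $t$,*
$$(1-\varepsilon)Z^*(t-L)\le Z(t)\le(1+\varepsilon)Z^*(t+L).$$

*Proof.* Write $V_s(v)=\int_0^sV(g^uv)\,du$. Consider the measure
$$d\Omega(v,s)=V(g^sv)e^{-V_s(v)}\,ds\,d\sigma_I(v)\quad\text{on }T^1M\times[0,\infty).$$
Expanding the first factor $V$ writes $\Omega$ as a sum of parts indexed by $\alpha\in I$. Let $v$ be the normal vector to $F_\alpha$ with endpoint $\xi$, and let $x=\pi(g^sv)$. By (F1), the part indexed by $\alpha$ is the image of
$$\chi(x)e^{-V_s(v)}\,ds\,d\tilde\sigma_\alpha(v)=a_\alpha e^{-\delta r_\alpha}\chi(x)\,e^{b_{P-V-\delta}(\alpha,x)+B_{P-\delta}(\xi;x,o)}\,ds\,d\mu(\xi).$$
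This part has mass $w_\alpha$ and is carried by $|s-r_\alpha|\le R$. Its $\xi$-marginal is at most $Cw_\alpha\mu$.

Call $\xi$ *good* if every ray from $\overline B(o,R)$ to $\xi$ spends more than $\log(1/\varepsilon)$ of its first $L$ units of time over $W$. By compactness, every generic $\xi$ is good for large $L$. So we can choose $L$ such that the good points carry a proportion at least $1-\varepsilon$ of every part. For these points,
$$\tau(v)\le s+L,\qquad e^{-(V_{s+L}(v)-V_s(v))}\le\varepsilon.$$

Since $\int_0^\infty V(g^sv)e^{-V_s(v)}ds\le1$, the first inequality gives
$$(1-\varepsilon)S_I^*(t-L-R)\le\Omega\{\tau\le t\}\le S_I(t).$$
Conversely, if $\tau(v)\le t$ then $V_{t+1}(v)\ge1$. Therefore
$$1\le\int_0^{t+1+L}V(g^sv)e^{-V_s(v)}ds+\int_0^{t+1}V(g^sv)e^{-V_{s+L}(v)}ds.$$
Integrating against $\sigma_I$ gives $S_I(t)\le(1+2\varepsilon)S_I^*(t+1+L+R)$.

The same bounds hold for $J$. They pass to the convolutions $Z(t)=\int S_I(t-s)\,dS_J(s)$ and $Z^*$, one factor at a time. Renaming $\varepsilon$ and $L$ finishes the proof. ∎

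If either $Z$ or $Z^*$ satisfies $F(t+1)\sim F(t)$, then (9) and Lemma 3 give $n\sim Z^*\sim Z$. They also give the two-sided bound in general. This proves Theorem A(1).

## 4. Equidistribution

It suffices to use test functions $\phi$ that are Lipschitz, compactly supported and invariant under $v\mapsto-v$, since all our measures have this symmetry. Given finitely many of them, enlarge $R$ so that $|\phi|\le CV$ for each. Put
$$e_\phi(\gamma)=\big|D_\phi(o,\gamma o)-|\gamma|\bar m(\phi)\big|.$$

**Lemma 4.** $\displaystyle\sum_{|\gamma|\le u}e^{D_P(o,\gamma o)}e_\phi(\gamma)=o(ue^{\delta u})$.

*Proof.* The shadows in (F2) with $k-1<|\gamma|\le k$ have uniformly bounded overlap. Let $\xi_k$ be the point at distance $k$ from $o$ on $[o,\xi)$. If $\xi$ lies in the shadow associated with $\gamma$, then (F1) gives $e_\phi(\gamma)\le|D_\phi(o,\xi_k)-k\bar m(\phi)|+C$. So the sum over this annulus is at most
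$$Ce^{\delta k}\int\big(|D_\phi(o,\xi_k)-k\bar m(\phi)|+C\big)\,d\mu(\xi).$$
This is $o(ke^{\delta k})$ by (F4) and dominated convergence. Now sum over $k$. ∎

Let $\mathbb P_t$ be the probability measure on the tuples $(\alpha,\gamma,\beta,s,s')$ with $\ell\le t$ defined by (3), and let $\mathbb E_t$ be its expectation. Write $r=r_\alpha+r_\beta$.

Fix $L$ as in (9) for $\varepsilon=1/2$. For $x\ge L+4R$,
$$\mathbb P_t(\ell\le t-x)=e^{-\delta x}\,n(t-x)/n(t)\le Ce^{-\delta x}.$$
Hence
$$\mathbb E_t(t-\ell)=O(1).\tag{10}$$

We next show that
$$\mathbb E_t\Big|\int_\rho\phi-|\gamma|\bar m(\phi)\Big|=o(t).\tag{11}$$
By (2), given the orbit of $\rho$, the expectation of $\int_0^sV\circ\rho$ is at most $\omega(\rho)^{-1}\int_0^\infty ye^{-y}dy=O(1)$. The same holds for $\int_{s'}^\ell V\circ\rho$. Since $|\phi|\le CV$, the two ends of $\rho$ contribute $O(1)$.

The integral of $\phi$ over the middle part is $D_\phi(o,\gamma o)+O(1)$. It remains to bound $\mathbb E_te_\phi(\gamma)$. If $r>t-L$, then $|\gamma|\le L+4R$ by (5), and $e_\phi(\gamma)$ is bounded. By (5), Lemma 4 and (9), the other terms contribute at most
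$$\frac C{N(t)}\sum_{r_\alpha+r_\beta\le t-L}a_\alpha a_\beta\sum_{|\gamma|\le t-r+4R}e^{D_P(o,\gamma o)}e_\phi(\gamma)=o(t)\,\frac{Z^*(t-L)}{n(t)}=o(t).$$
This proves (11).

Put $\theta_t=\mathbb E_t|\gamma|/t$. Since $\nu_t(\phi)=\mathbb E_t(\int_\rho\phi)/\mathbb E_t\ell$, equations (10) and (11) give
$$\nu_t(\phi)=\theta_t\,\bar m(\phi)+o(1).\tag{12}$$
Applying this to two test functions at a time proves Theorem A(2).

By Proposition 2, for every $\varepsilon$ and all large enough $L$,
$$\mathbb P_t(r\le x)=(1+O(\varepsilon))\frac{Z^*(x)}{n(t)}\qquad(x\le t-L).\tag{13}$$

**Sufficiency in A(3).** Let $Z$ be regularly varying of index $a$. It is monotone, so $Z(t+1)\sim Z(t)$ and $n\sim Z^*\sim Z$. By (13), $\mathbb P_t(r\le\lambda t)\to\lambda^a$ for $0<\lambda<1$. By (5) and (10), $|\gamma|/t$ converges in law to $\Theta$, whose mean is $1/(1+a)$. Equations (10)–(12) give both conclusions.

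**Necessity in A(3).** Suppose $\nu_t\to\theta\bar m$ with $\theta>0$. Then $\theta_t\to\theta$ by (12). Put $Y(t)=\int_0^tZ^*$, and fix a small $\varepsilon$ and a corresponding $L$. By (5) and (10),
$$\mathbb E_t|\gamma|=\int_0^{t-L}\mathbb P_t(r\le x)\,dx+O_L(1).$$
So (13) gives, for large $t$,
$$\frac{t\,n(t)}{Y(t-L)}=\frac{1+O(\varepsilon)}\theta.\tag{14}$$

The lower bound in (9) now yields $\limsup tZ^*(t)/Y(t)\le1/\theta$. Integrating, $Y(\lambda t)\le\lambda^{2/\theta}Y(t)$ for $\lambda\ge1$ and large $t$. Since $Y(t)\le tZ^*(t)$, it follows that $Z^*(2t)=O(Z^*(t))$.

By the pigeonhole principle, for large $t$ there is an interval $[t'-L,t'+4R]\subset[(1-\varepsilon)t,t]$ across which $Z^*$ grows by a factor at most $1+\varepsilon$. The upper bound in (9) gives $n(t')\le(1+O(\varepsilon))Z^*(t)$. Also $Y(t'-L)\ge(1-\varepsilon)^{2/\theta}Y(t)$. Applying (14) at $t'$ gives
$$\frac{tZ^*(t)}{Y(t)}\ge\frac{1-O(\varepsilon)}\theta.$$

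Hence $tZ^*(t)/Y(t)\to1/\theta$. Integrating again, $Y$ is regularly varying of index $1/\theta$. So $Z^*\sim Y/(\theta t)$ is regularly varying of index $1/\theta-1$, and by Lemma 3 so is $Z$.

**Proof of A(4).** We have $Z(t)\le S_I(t)S_J(t)\le Z(2t)$, and all three functions are nondecreasing. So $Z$ is regularly varying of index $0$ exactly when $S_I(2t)\sim S_I(t)$ and $S_J(2t)\sim S_J(t)$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### Involutions in a cusp

**Lemma 5.** *Let $p$ be a parabolic point and $y\in\partial H_p$. Either $I\cap\Gamma_p$ is finite, or*
$$\#\{\alpha\in I\cap\Gamma_p:d(y,F_\alpha)\le t\}\sim\kappa e^{ct}$$
*for some integer $c\ge1$ and some $\kappa>0$, both independent of $y$.*

*Proof.* As $\alpha\to\infty$ in $\Gamma_p$ we have $F_\alpha\to p$. So moving $y$ on the horosphere changes $d(y,F_\alpha)$ by $o(1)$, and we may choose $y$ freely.

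A nilpotent group $U$ acts simply transitively on $\partial H_p$. Its Lie algebra is $\mathfrak u=\mathfrak v\oplus\mathfrak z$, where $\mathfrak z=[\mathfrak u,\mathfrak u]$ is central. For a suitable complement $\mathfrak v$ and Euclidean norms, depending on $y$, the standard distance formula is
$$\cosh^2d\big(y,\exp(Y)y\big)=(1+|Y_{\mathfrak v}|^2)^2+|Y_{\mathfrak z}|^2.\tag{15}$$

The group $\Gamma_p$ is discrete in the semidirect product of $U$ with a compact group. The Bieberbach–Auslander theorem, in the form given in [AX], states the following. For a suitable $y$, the group $\Gamma_p$ preserves $U_0y$ for some connected subgroup $U_0\le U$. Moreover, a finite index normal subgroup $\Gamma_0\le\Gamma_p$ acts freely on $U_0y\cong U_0$, as the left translations by a lattice $L_0\le U_0$.

It suffices to count in a coset $\Gamma_0\alpha$ with $\alpha\in I$. On $U_0$ the involution $\alpha$ acts as $u\mapsto u_1A(u)$, where $A$ is an automorphism and $A(u_1)=u_1^{-1}$. It fixes $u_1^{1/2}$. Moving $y$ to this point, we may assume that $\alpha$ acts as an automorphism $A$ with $A^2=1$.

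By Malcev's theorem, $\log L_0$ lies between two commensurable lattices of $\mathfrak u_0$, and the bracket is rational with respect to them. Since $A$ preserves $L_0$, the space $E=\ker(A+1)\subset\mathfrak u_0$ is rational.

If $g\in\Gamma_0$ acts as $\exp Y$, then $g\alpha$ is an involution exactly when $Y\in E$. Let $\mathcal Y\subset E\cap\log L_0$ be the set of $Y$ for which $g\alpha\in I$. It contains $0$.

Conjugation by the element of $\Gamma_0$ acting as $u\in L_0$ replaces $\exp Y$ by $u\exp(Y)A(u)^{-1}$. For $Y,T\in E$ take
$$u=\exp\big(\tfrac12(Y+T)\big)\exp\big(-\tfrac12Y\big)=\exp\big(\tfrac12T+\tfrac18[Y,T]\big).$$
Then $u\exp(Y)A(u)^{-1}=\exp(Y+T)$. If $T$ lies in a sufficiently divisible lattice of $E$, then $u\in L_0$ for every $Y\in\mathcal Y$. Thus $\mathcal Y$ is a nonempty finite union of cosets of a lattice of $E$.

We have $2d(y,F_{g\alpha})=d(y,\exp(Y)y)$. Write $E=E'\oplus(E\cap\mathfrak z)$, and rescale the two summands by $e^{-t}$ and $e^{-2t}$. By (15), the rescaled region $d(y,\exp(Y)y)\le2t$ converges to the convex body $|Y'_{\mathfrak v}|^4+|Y''|^2\le1/4$. So the count in this coset is asymptotic to a positive multiple of $e^{ct}$, where
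$$c=\dim E+\dim(E\cap\mathfrak z).\tag{16}$$
Summing over the finitely many cosets proves the lemma. ∎

There are finitely many orbits of parabolic points, so $c_I$ is the largest exponent given by Lemma 5.

Let $\mathcal C$ be the convex hull of $\Lambda$, and let $\mathcal C_0=\mathcal C\setminus\bigcup_p\operatorname{int}H_p$. Then $\Gamma$ acts cocompactly on $\mathcal C_0$, and $\Gamma_p$ acts cocompactly on $\Lambda\setminus\{p\}$ [Bow]. Let $W$ contain the image of $\mathcal C_0$, and from now on take $o\in\mathcal C_0$. Every axis lies in $\mathcal C$ and meets $\mathcal C_0$, so $N=\mathcal N$. We use three observations.

- **(G1)** If $F_\alpha$ meets $H_p$, then $\alpha\in\Gamma_p$. If $\alpha\in\Gamma_p$, the projection to $F_\alpha$ preserves every horoball centred at $p$, since it sends $x$ to the midpoint of $[x,\alpha x]$.
- **(G2)** The count in Lemma 5 is at most $Ce^{c_It}$, uniformly in $p$, in $y\in\mathcal C\cap\partial H_p$ and in $t\in\mathbb R$. This follows from cocompactness.
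- **(G3)** Let $D$ be a convex set disjoint from $\operatorname{int}H_p$. A geodesic from $H_p$ to $D$ leaves $H_p$ within uniformly bounded distance of the point of $H_p$ nearest to $D$. Indeed, convex sets disjoint from $\operatorname{int}H_p$ have projections of uniformly bounded diameter on $H_p$.

### Cases 1–3

A normal vector to $F_\alpha$ with endpoint $\xi\in\Lambda$ is based on the line $(\alpha\xi,\xi)\subset\mathcal C$. The part of $\sigma_I$ over $\mathcal C_0$ is finite, so we only need to study the cusps.

Fix $p$ and $y\in\partial H_p$. Choose $0\le\psi\in C_c(\partial X\setminus\{p\})$ whose $\Gamma_p$-translates sum to $1$ on $\Lambda\setminus\{p\}$. Let $y_\xi$ be the point where $(p,\xi)$ crosses $\partial H_p$. By definition, $\sigma(p)=\int\psi(\xi)\,d\mu_{y_\xi}(\xi)$. The contribution of this cusp to $S_I(t)$ is
$$\sum_{\alpha\in I\cap\Gamma_p}\int_{\pi(v)\in\operatorname{int}H_p}\psi(v_+)\,\mathbf 1[\tau(v)\le t]\,d\tilde\sigma_\alpha(v).$$
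Each term is bounded in $t$, because the vectors involved form a relatively compact set.

As $\alpha\to\infty$, the ray $c(\alpha,\xi)$ converges to $(p,\xi)$, uniformly for $\xi\in\Lambda\cap\operatorname{supp}\psi$. By (G1) its origin is eventually in $\operatorname{int}H_p$, and
$$d\tilde\sigma_\alpha=(1+o(1))\,e^{-\delta d(y,F_\alpha)}\,d\mu_{y_\xi}(\xi),\qquad \tau=d(y,F_\alpha)+O(1).$$
For the estimate on $\tau$, note that the preimage of $W$ contains $\mathcal C\cap\partial H_p$ and misses a smaller horoball at $p$.

Lemma 5 and partial summation show that $S_I$ is bounded if $c_I<\delta$, and that $S_I(t)\sim\lambda_It$ if $c_I=\delta$. The same applies to $J$. In cases 1, 2 and 3, therefore, $Z(t)$ is asymptotic respectively to
$$\|\sigma_I\|\|\sigma_J\|,\qquad\lambda_I\|\sigma_J\|\,t,\qquad\tfrac12\lambda_I\lambda_J\,t^2.$$
Theorem A gives the conclusions.

### Cases 4 and 5

Let $A_I(t)=\#\{\alpha\in I:r_\alpha\le t\}$. By (F3) and cocompactness, $O(e^{\delta t})$ of these involutions have the midpoint of $[o,\alpha o]$ in $\mathcal C_0$. For the same reason, $O(e^{\delta t})$ horoballs are within distance $t$ of $o$. By (G2) and (G3), at most $Ce^{c_I(t-d(o,H_p))}$ of the involutions have their midpoint in $H_p$. Summing over $p$ gives
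$$A_I(t)=O(e^{c_It})\ \text{ if }c_I>\delta,\qquad A_I(t)=O((1+t)e^{\delta t})\ \text{ otherwise}.\tag{17}$$
The same holds for $J$. Translating an endpoint close to $o$, we see that the perpendiculars starting in $\mathcal C_0$ contribute $O(A_J(t+C))$ to $\mathcal N(t)$. Those ending in $\mathcal C_0$ contribute $O(A_I(t+C))$.

*Case 4.* By (17) we may discard the perpendiculars starting in $\mathcal C_0$. Each of the others starts in a unique $\operatorname{int}H_p$, and then $\beta p\ne p$ because $\beta\alpha$ is loxodromic. Their total weight is
$$\sum_{(p,\beta)\bmod\Gamma}\frac{n_{p,\beta}(t)}{|\Gamma_{p,\beta}|},$$
where $n_{p,\beta}(t)$ counts the $\alpha\in I\cap\Gamma_p$ whose perpendicular to $F_\beta$ starts in $\operatorname{int}H_p$ and has $\ell\le t$.

Put $d=d(H_p,F_\beta)$, and let $y\in\partial H_p$ be nearest to $F_\beta$. This point lies on $(p,\beta p)$, hence in $\mathcal C_0$. By (G2) and (G3),
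$$n_{p,\beta}(t)\le Ce^{c(t-d)}.$$
As $\alpha\to\infty$ in $\Gamma_p$, the perpendicular exists and converges to the ray between $p$ and $F_\beta$. So it eventually starts in $\operatorname{int}H_p$, by (G1), and $\ell=d(y,F_\alpha)+d+o(1)$. Hence
$$e^{-ct}n_{p,\beta}(t)\to\kappa_I(p)e^{-cd}.$$
Translating $y$ close to $o$ shows that there are $O(A_J(u+C))$ orbits $(p,\beta)$ with $d\le u$. By (17), $\sum e^{-cd}<\infty$, and dominated convergence gives the formula. The constant is positive, since an element of $J$ cannot fix every point of the dense subset $\Gamma p$ of $\Lambda$.

*Case 5.* The perpendiculars with an endpoint in $\mathcal C_0$ contribute $O(e^{ct})$. Group the others by the orbit of $(p,q)$, where $H_p\ne H_q$ contain the two endpoints. Let $n_{p,q}(t)$ be the corresponding count, and let $[y,y']$ be the shortest segment from $H_p$ to $H_q$, of length $d$. By (G3),
$$\ell\ge d(y,F_\alpha)+d+d(y',F_\beta)-C.$$
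So (G2) gives $n_{p,q}(t)\le C(1+t)e^{c(t-d)}$. It also shows that the terms with $\alpha$ or $\beta$ in a fixed finite set contribute $O(e^{ct})$.

When both $\alpha$ and $\beta$ tend to infinity, the perpendicular converges to the line $(p,q)$, and $\ell=d(y,F_\alpha)+d+d(y',F_\beta)+o(1)$. Convolving the two asymptotics of Lemma 5 gives
$$t^{-1}e^{-ct}n_{p,q}(t)\to c\,\kappa_I(p)\kappa_J(q)e^{-cd}.$$
There are $O(e^{\delta u})$ orbits $(p,q)$ with $d\le u$. Dominated convergence again gives the formula, with a positive constant.

*Loss of mass.* In both cases the total weighted length of the perpendiculars is asymptotic to $t\mathcal N(t)$. For any $R$, the weighted time they spend over $B(o,R)$ is at most
$$2R\,\#\{(\alpha,\beta)\in I\times J:r_\alpha+r_\beta\le t+2R\}.$$
By (17) this is $O(\mathcal N(t))$. Hence $\nu_t\to0$. ∎

## 6. Proof of Corollary C

For a lattice, $U_0=U$ and $\delta=\dim\mathfrak u+\dim\mathfrak z$. By (16), $c_I\le\delta$, with equality exactly when some involution fixing a parabolic point acts as $-1$ on $\mathfrak u$. This means that $\mathfrak z=0$ and that the fixed set is a line ending at that point. So we are in case 3 of Theorem B in this situation, and in case 1 otherwise.

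It remains to remove the multiplicities. Call a pair *regular* if the stabiliser of its axis is $\langle\alpha,\beta\rangle$. Such a pair has weight $1$, and $\beta\alpha$ is primitive. The conjugacy class of $\beta\alpha$ comes from exactly two orbits of pairs, corresponding to the two classes of reflections in this dihedral group. There are two kinds of irregular pairs.

First, the axis may have a nontrivial pointwise stabiliser. All such closed geodesics avoid a fixed nonempty open subset of $T^1M$. Since $\Theta>0$ almost surely, Theorem A(3) shows that their weight is $o(\mathcal N(t))$.

Otherwise the stabiliser is a strictly larger dihedral group. It contains an involution $\beta'$ with $0<d(F_\alpha,F_{\beta'})\le t/2$. Lengths of perpendiculars are bounded below, so each $(\alpha,\beta')$ accounts for $O(t)$ pairs. Their total weight is $O(t\mathcal N(t/2))=o(\mathcal N(t))$.

Finite subgroups of a lattice have bounded order. So the irregular pairs are also negligible when counted without weights, and the corollary follows. ∎

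*A check on the constant.* For $\mathrm{PSL}_2(\mathbb Z[i])$, use the normalisation of [PP, §7.1]. Four axes of order two enter the cusp, so $S_I(t)\sim4\pi t$. Also $\|m\|=16\pi\mathbf G/3$, where $\mathbf G$ is Catalan's constant. We obtain $\frac{3\pi}{8\mathbf G}t^2e^{2t}$ classes. With $T=e^{2t}$ this is the main term $\frac{3\pi}{32\mathbf G}T\log^2T$ found in [DGM].

## 7. The restriction to $W$ cannot be dropped

**Proposition 6.** *There is a Fuchsian group with finite mixing Bowen–Margulis measure such that, for $I=J$ the set of all its involutions, $0<\|\sigma_I\|<\infty$ and $\mathcal N(t)=\infty$ for all large $t$.*

*Proof.* We use a Schottky product, following Peigné [Pei]. Let $\alpha$ be the half-turn about a point $x_0$, and let $g$ be hyperbolic with axis missing $x_0$. After replacing $g$ by a high power, $K_0=\langle\alpha\rangle*\langle g\rangle$ is convex cocompact with exponent less than $1/2$.

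In the closed upper half-plane put $D_1=\{|z|\le1\}$, $D_2=\{|z|\ge3\}\cup\{\infty\}$ and $o=2i$. After conjugation, every nontrivial element of $K_0$ maps the complement of $D_1$ into $D_1$. Put
$$\alpha_n=g^n\alpha g^{-n},\qquad K_1=\langle\alpha_n:n\in\mathbb Z\rangle,\qquad K_2=\langle z\mapsto z+6\rangle.$$
By ping-pong, $\Gamma=K_1*K_2$ is discrete. It is nonelementary and contains a parabolic element, so $\delta>1/2$ [Bea]. Fix $s\in(1/2,\delta)$. The Poincaré series of $K_0,K_1,K_2$ converge at every exponent greater than $1/2$.

Geodesics from $D_1$ to $D_2$ pass within bounded distance of $o$. Hence, for $i\in\{1,2\}$, $h\in K_i\setminus\{1\}$ and $z\in D_{3-i}$,
$$d(o,hz)=|h|+d(o,z)+O(1).$$
It follows that the approximating measures in Patterson's construction give $hD_{3-i}$ mass $O(e^{-s|h|})$, uniformly. They are carried by $K_io\cup K_iD_{3-i}$, and their mass on $K_io$ tends to zero. Since $\sum_{h\in K_i}e^{-s|h|}<\infty$, the limit $\mu$ is carried by $K_iD_{3-i}$ for each $i$.

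Iterating this, almost every geodesic crosses a bi-infinite sequence of translates of the strip between $D_1$ and $D_2$. The geodesics from $D_{3-i}$ to $hD_{3-i}$ have transverse measure $O(e^{-\delta|h|})$. They take time $|h|+O(1)$ to go from this strip to its image under $h$. Therefore
$$\|m\|\le C\sum_{h\in K_1\cup K_2}(1+|h|)e^{-\delta|h|}<\infty.$$
The measure $m$ is mixing by [Bab, Kim].

By the free product structure, every involution of $\Gamma$ is conjugate to exactly one $\alpha_n$. The map $(h,n)\mapsto h^{-1}g^n$ is a bijection from $K_1\times\mathbb Z$ to $K_0$. Hence
$$0<\|\sigma_I\|=\tfrac12\sum_n\|\mu_{g^nx_0}\|\le\sum_{k\in K_0}\mu_{kx_0}(D_2)\le C\sum_{k\in K_0}e^{-\delta|k|}<\infty.$$
However, the pairs $(\alpha_n,\alpha_{n+1})$ lie in distinct $\Gamma$-orbits. They all have weight $1$ and the same length $\ell=d(x_0,gx_0)$. ∎
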